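\documentclass[12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{conjecture}[theorem]{Conjecture}

\title{A short proof of a constant-factor approximation for Aharoni's rainbow cycle conjecture}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Generalizing the Caccetta-H\"aggkvist conjecture, Aharoni conjectured that if the edges of a simple $n$-vertex graph are colored with $n$ colors, each used at least $k$ times, then some rainbow cycle has length at most $\lceil n/k \rceil$. Hompe and Spirkl found a rainbow cycle of length at most $n/k$ when each color is used at least $10^{11}k$ times. We give a short, self-contained proof of their theorem, with $24$ in place of $10^{11}$. The proof applies Hadamard's inequality to a random determinant and has no case analysis. It also gives a bound for color classes of unequal sizes.
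\end{abstract}

\section{Introduction and preliminaries}

Graphs in this paper are finite and have at least one vertex. A \emph{simple} graph is one without loops or parallel edges, and a \emph{simple} digraph is an orientation of a simple graph. Our starting point is a question of Caccetta and H\"aggkvist from 1978:

\begin{conjecture}[\cite{ch}]\label{ch_conj}
For every integer $k \ge 1$, every simple $n$-vertex digraph of minimum out-degree at least $k$ has a directed cycle of length at most $\lceil n/k \rceil$.
\end{conjecture}

Chv\'atal and Szemer\'edi \cite{cs} proved the bound $2n/k$, and Shen \cite{shen} proved the bound $\lceil n/k \rceil + 73$.

A \emph{coloring} $b$ of a graph $G$ assigns a color $b(e)$ to each edge $e$; adjacent edges may receive the same color. The edges of a given color form a \emph{color class}, and only nonempty classes are counted. A cycle is \emph{rainbow} if its edges have distinct colors, and the \emph{rainbow girth} of $G$ is the least length of a rainbow cycle. If each arc of a digraph is colored by its tail, then the rainbow cycles are exactly the directed cycles. Thus Conjecture \ref{ch_conj} would follow from this conjecture of Aharoni:

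\begin{conjecture}[\cite{adh}]\label{aharoni_conj}
For every integer $k \ge 1$, every simple $n$-vertex graph with $n$ color classes of size at least $k$ has rainbow girth at most $\lceil n/k \rceil$.
\end{conjecture}

DeVos et al.\ \cite{devos} settled the case $k=2$. Hompe, Pelik\'anov\'a, Pokorn\'a and Spirkl \cite{hpps} obtained the conclusion for classes of size at least $301k\log_2 k$, where $k \ge 2$. Hompe and Spirkl then removed the logarithm:

\begin{theorem}[\cite{hs}]\label{hs_thm}
For every integer $k \ge 1$, every simple $n$-vertex graph with $n$ color classes of size at least $10^{11}k$ has rainbow girth at most $n/k$.
\end{theorem}

For classes of size at least $k$, Hompe and Huynh \cite{hh} later proved the bound $n/k + O(k^5\log^2 k)$, and Hao, Lei, Liu and Xu \cite{hllx} recently proved the bound $n/k+5000$. Simplicity forces $n/k>2$, so the latter result gives Theorem \ref{hs_thm} with the constant $2501$. The proofs in \cite{hs,hh,hllx} all split into cases according to how many vertices are centers of monochromatic stars. They combine bounds for Conjecture \ref{ch_conj} with vertex deletions, contractions, and girth bounds for sparse graphs such as that of Bollob\'as and Szemer\'edi \cite{bs}. We give a proof that needs none of these steps, and that lowers the constant:

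\begin{theorem}\label{main_result}
For every integer $k \ge 1$, every simple $n$-vertex graph with $n$ color classes of size at least $24k$ has rainbow girth at most $n/k$.
\end{theorem}

In fact, we show that the rainbow girth is less than $24\psi$, where $\psi$ is the sum of the reciprocals of the class sizes. For classes of size $k$ this is $24n/k$, which is smaller than the bound of \cite{hllx} when $n/k \le 217$; for larger $n/k$, their bound remains the better one.

In Section 2 we define a polynomial that counts rainbow cycles, and bound its growth for any number of colors. In Section 3 we use the hypothesis of $n$ colors to prove the main theorem. Section 4 contains some open questions.

The idea is easiest to see in a digraph with all out-degrees equal to $k$ and shortest directed cycle of length $g$. Let $A$ be its adjacency matrix divided by $k$, and let $f(z)=\det(I-zA)$. Then $f(1)=0$, and $z^g$ divides $f(z)-1$, while Hadamard's inequality gives $|f(z)| \le \exp(n|z|^2/(2k))$. These three facts force $g=O(n/k)$. For colored graphs we use the same plan, with random phases on the colors to cancel all terms that are not rainbow.

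The individual devices are classical. The expansion of a determinant in terms of cycles appears in Harary \cite{harary}, and the use of Hadamard's inequality to control such an expansion goes back to Fredholm \cite{fredholm}. The joint density of our phases is a Riesz product \cite{riesz}. Our polynomial is an independence polynomial with negative weights, and Lemma \ref{small} is modeled on Shearer's criterion for the local lemma \cite{shearer}; see also Scott and Sokal \cite{ss}. The only results we use without proof are the following two textbook facts.

\begin{theorem}[Hadamard's inequality]\label{hadamard}
If $M$ is a square complex matrix, then
$$|\det M|^2 \le \prod_u \sum_v |M_{uv}|^2.$$
\end{theorem}

\begin{theorem}[Maximum modulus principle]\label{maxmod}
If $h$ is a complex polynomial and $R \ge 1$, then $|h(1)| \le \max_{|z|=R}|h(z)|$.
\end{theorem}

\section{Any number of colors}

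Fix a simple graph $G$ with a coloring $b$. Give each edge $e$ the weight $w(e)=1/m$, where $m$ is the size of its color class. For a cycle $C$, let $|C|$ be its length and let $w(C)$ be the product of the weights of its edges. A class of size $m$ has $m$ edges of weight $1/m$, so the sum of the reciprocals of the class sizes is
$$\psi = \sum_{e \in E(G)} w(e)^2.$$

A \emph{packing} is a set of pairwise vertex-disjoint cycles of $G$, possibly empty, such that no color appears twice among their edges. For $D \subseteq E(G)$, define the polynomial
$$f_D(z) = \sum_{P} \prod_{C \in P} \left(-2\,w(C)\,z^{|C|}\right),$$
where $P$ ranges over the packings whose edges all lie in $D$. The empty packing contributes $1$.

\begin{lemma}\label{growth}
For all $D \subseteq E(G)$ and $z \in \mathbb{C}$, we have $|f_D(z)| \le \exp(4\psi|z|^2)$.
\end{lemma}

\begin{proof}
Independently for each color $a$, choose $\theta_a \in [0,2\pi]$ with density $(1+\cos\theta)/(2\pi)$, and let $\xi_a = 2\exp(i\theta_a)$. Since $1+\cos\theta = 1+\frac12\exp(i\theta)+\frac12\exp(-i\theta)$, we have
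\begin{equation}\label{moments}
|\xi_a|=2, \qquad \mathbb{E}[\xi_a]=1, \qquad \mathbb{E}[\xi_a^j]=0 \quad \text{for all } j \ge 2.
\end{equation}
Let $A$ be the matrix indexed by $V(G)$ with $A_{uv}=A_{vu}=w(e)\xi_{b(e)}$ for each edge $e=uv \in D$, and with all other entries zero. We claim that
\begin{equation}\label{det}
f_D(z)=\mathbb{E}[\det(I-zA)].
\end{equation}

Expand the determinant over the permutations $\sigma$ of $V(G)$. In the term of $\sigma$, a fixed point contributes a factor $1$, and a cycle $(v_1 \cdots v_\ell)$ with $\ell \ge 2$ contributes, together with its sign, a factor
$$(-1)^{\ell-1}(-z)^\ell A_{v_1v_2}\cdots A_{v_\ell v_1} = -z^\ell A_{v_1v_2}\cdots A_{v_\ell v_1}.$$
The term is zero unless every step $v\sigma(v)$ with $\sigma(v) \ne v$ is an edge of $D$. If two steps have the same color, then the term has expectation zero, by \eqref{moments} and independence. This includes every $\sigma$ with a cycle of length two, since such a cycle uses one edge twice. The remaining permutations are exactly those obtained from a packing $P$ in $D$ by orienting its cycles. There are $2^{|P|}$ ways to do so, and by \eqref{moments} each gives a term with expectation $\prod_{C \in P}(-w(C)z^{|C|})$. Summing over $P$ yields \eqref{det}.

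Every edge of $D$ appears in two rows of $A$. Hence, for every choice of the phases, Theorem \ref{hadamard} and the inequality $1+x \le \exp(x)$ give
$$|\det(I-zA)|^2 \le \prod_{u \in V(G)} \Bigl(1+4|z|^2\sum_{e \in D,\ e \ni u} w(e)^2\Bigr) \le \exp(8\psi|z|^2).$$
Now take square roots and apply \eqref{det}. This proves Lemma \ref{growth}.
\end{proof}

\section{$n$ colors}

The number of colors enters through the following lemma.

\begin{lemma}\label{small}
If $G$ has $n$ vertices and $n$ color classes, then $G$ has a rainbow cycle, and $f_D(1)<1/2$ for some $D \subseteq E(G)$.
\end{lemma}

\begin{proof}
Choose one edge from each class, uniformly and independently. These $n$ edges on $n$ vertices always contain a cycle, which is rainbow. A given rainbow cycle $C$ is among the chosen edges with probability $w(C)$. Therefore $\sum_C w(C) \ge 1$, where the sum is over all rainbow cycles.

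Fix a linear order on $E(G)$. For a rainbow cycle $C$, let $D_C$ be the set of edges that come after the first edge of $C$ and share neither a vertex nor a color with $C$. The packings that contain $C$ and have their first edge in $C$ are exactly those obtained by adding $C$ to a packing in $D_C$. Grouping the nonempty packings by the cycle containing their first edge, we get
$$f_{E(G)}(1) = 1-2\sum_C w(C)\,f_{D_C}(1).$$
If $f_D(1) \ge 1/2$ for every $D$, then the left side is at least $1/2$, while the right side is at most $1-\sum_C w(C) \le 0$, a contradiction. This proves Lemma \ref{small}.
\end{proof}

We can now prove Theorem \ref{main_result}, which we restate in a stronger form:

\begin{theorem}\label{main}
Let $G$ be a simple $n$-vertex graph with $n$ color classes, of sizes $m_1,\dots,m_n$, and let $\psi=\sum_{a=1}^n 1/m_a$. Then $G$ has rainbow girth less than $24\psi$. In particular, if $m_a \ge 24k$ for all $a$, then $G$ has rainbow girth at most $n/k$.
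\end{theorem}

\begin{proof}
Let $g$ be the rainbow girth, and take $D$ as in Lemma \ref{small}. Every nonempty packing has at least $g$ edges, so $h(z)=(f_D(z)-1)/z^g$ is a polynomial. By the choice of $D$, Theorem \ref{maxmod} and Lemma \ref{growth},
$$\frac12 < |h(1)| \le \max_{|z|=2}|h(z)| \le \frac{\exp(16\psi)+1}{2^g}.$$
Since $G$ is simple, the Cauchy-Schwarz inequality gives $\psi \ge n^2/|E(G)|>2$. Using $\ln 3<1.1<0.55\psi$ and $16.55<24\ln 2$, we conclude that
$$2^g < 2\exp(16\psi)+2 < 3\exp(16\psi) < 2^{24\psi}.$$
Thus $g<24\psi$. Finally, if $m_a \ge 24k$ for all $a$, then $24\psi \le n/k$. This proves Theorem \ref{main}, and with it Theorems \ref{hs_thm} and \ref{main_result}.
\end{proof}

\section{Further Work}

It is natural to ask how far the constant $24$ can be reduced. Compared with the digraph calculation in Section 1, the exponent in Lemma \ref{growth} is larger by a factor of $8$. A factor of $4$ comes from $|\xi_a|=2$, and a factor of $2$ comes from placing each edge in two rows. Can either loss be avoided?

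A concrete target is the following conjecture of Aharoni, Berger, Chudnovsky, Guo and Zerbib, who proved it when the colors come from a digraph and when all classes have size at most two.

\begin{conjecture}[\cite{abcgz}]\label{nonuniform}
Every simple $n$-vertex graph with $n$ color classes, of sizes $m_1,\dots,m_n$, has rainbow girth at most $2\sum_{a=1}^n 1/(m_a+1)$.
\end{conjecture}

Theorem \ref{main} establishes Conjecture \ref{nonuniform} up to a factor of $24$. It also establishes the weaker bound $2\psi$, conjectured in \cite{cghi}, up to a factor of $12$.

Finally, it would be interesting to know whether determinants can also give a short proof of an additive bound such as those of \cite{shen} and \cite{hllx}.

\end{document}
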